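\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\e}{\mathbf{e}}

\title{The classification of 2-knots of braid index three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A 3-braid 1-knot is a 1-knot of braid index three.
Birman and Menasco classified them.
A 3-braid 2-knot is a knotted 2-sphere in 4-space which is the closure of a 2-dimensional braid of degree three.
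Kamada proved that they are ribbon, and classified those whose Alexander polynomials have small span.

We classify all 3-braid 2-knots.
They are parametrized by fractions $q/p$ with $p$ odd, and two fractions give the same oriented 2-knot exactly when $p=p'$ and either $q'\equiv q$ or $qq'\equiv-1 \pmod p$.
In particular, the closed 3-braid form is unique up to conjugation.
The same holds for links of a sphere and a torus, which correspond to even $p$.
Since arbitrarily many 3-braid 2-knots share an Alexander polynomial, the proof also uses the torsion of a dihedral representation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \textit{closure} of an $n$-braid is the 1-knot or 1-link in $\R^3$ formed by joining corresponding ends of its strings.
The \textit{braid index} of a 1-link is the least $n$ for which it arises in this way.
The 1-links of braid index at most two are the $(2,k)$-torus links.
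Birman and Menasco \cite{BM} classified the 1-links of braid index three: each comes from a single conjugacy class of 3-braids, apart from an explicit family whose members come from two classes related by a flype.

A \textit{surface-link} is a closed oriented surface smoothly embedded in $\R^4$, and it is a \textit{2-knot} if it is a 2-sphere.
We call two surface-links \textit{equivalent} if an ambient isotopy takes one to the other and respects their orientations.
By a theorem of Viro and Kamada \cite{Ka94,Ka02}, every surface-link is the closure of a 2-dimensional braid, so it also has a braid index.
A 2-knot of braid index at most two is trivial.
A 2-knot of braid index three is called a \textit{3-braid 2-knot}.

In \cite{Ka92}, Kamada proved that 3-braid 2-knots are ribbon.
In \cite{Ka98}, he put them into standard forms, proved that their Alexander polynomials are non-trivial, and classified those whose polynomials have span less than ten.
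To our knowledge, the classification in general has remained open since then.

In this paper we complete this classification.
Our argument applies to all surface-links of braid index at most three with Euler characteristic two.
(Those with larger Euler characteristic are trivial.)

\subsection{Main results}
Let $p\ge0$ and $q$ be coprime integers.
Choose a 3-braid $\beta$ whose image under the usual homomorphism $B_3\to SL_2(\Z)$ has first column $(q,p)^T$.
Let $S(p,q)$ be the 2-dimensional 3-braid with braid system
\[
(\sigma_1,\ \sigma_1^{-1},\ \beta\sigma_1\beta^{-1},\ \beta\sigma_1^{-1}\beta^{-1}),
\]
and let $\hS(p,q)$ be its closure.
The theorem of \cite{Ka92} leads to the following normal form.

\begin{theorem}\label{thm:normal}
A surface-link has Euler characteristic two and braid index at most three if and only if it is equivalent to some $\hS(p,q)$.
It is a 2-knot if $p$ is odd, and the union of a sphere and a torus if $p$ is even.
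It is a trivial 2-knot if $p=1$, and has braid index three otherwise.
\end{theorem}

We use two invariants to compare normal forms.
The first comes from the one-variable Alexander polynomial $\Delta_F(t)=\sum_k a_kt^k$ of a surface-link $F$.
Following Yasuda \cite{Ya}, who defined these numbers in order to classify 2-plat 2-knots, we put
\[
a(F)=\sum_k|a_k|,\qquad \tau(F)=\sum_k k\,|a_k| \pmod{a(F)}.
\]
Neither changes when $\Delta_F(t)$ is multiplied by $\pm t^n$.
We write $\doteq$ for equality up to such a factor.

\begin{proposition}\label{prop:tau}
Let $F=\hS(p,q)$ with $p\ge1$.
Then $\Delta_F(t)$ has leading coefficient $\pm1$, and
\[
|\Delta_F(-1)|=a(F)=p,\qquad 2\tau(F)\equiv q^{-1}-q \pmod p .
\]
\end{proposition}

The Alexander polynomial is a complete invariant of 2-plat 2-knots \cite{Ya}.
For 3-braid 2-knots, it is far from complete.

\begin{proposition}\label{prop:many}
For every $n$, there are $n$ mutually inequivalent 3-braid 2-knots with the same Alexander polynomial.
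\end{proposition}

The second invariant is the Reidemeister torsion of a dihedral representation of the group $G(p,q)=\pi_1(\R^4\setminus\hS(p,q))$.
Twisted Alexander polynomials \cite{Wada}, which are closely related, were applied to ribbon 2-knots by Kanenobu and Sumi \cite{KS}.
We obtain a closed formula for the torsion (Theorem \ref{thm:torsion}), and deduce the following.

\begin{theorem}\label{thm:group}
Suppose that there is an isomorphism $G(p,q)\to G(p',q')$.
If $p$ is even, suppose also that it takes meridians to meridians.
Then $p=p'$ and $q'\equiv\pm q^{\pm1}\pmod p$.
\end{theorem}

Combining the two invariants, we obtain our main result.

\begin{theorem}\label{thm:main}
The following three conditions are equivalent.
\begin{enumerate}
\item The surface-links $\hS(p,q)$ and $\hS(p',q')$ are equivalent.
\item The 2-dimensional braids $S(p,q)$ and $S(p',q')$ are conjugate.
\item We have $p=p'$, and either $q'\equiv q$ or $qq'\equiv-1\pmod p$.
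\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:moves} gives (3) $\Rightarrow$ (2).
Conjugate 2-dimensional braids have equivalent closures, so (2) $\Rightarrow$ (1).

Assume (1), and put $F=\hS(p,q)$.
By Theorem \ref{thm:group}, we have $p=p'$ and $q'\equiv\pm q^{\pm1}$.
If $p\le2$, then (3) is automatic, so let $p\ge3$.
Only the cases $q'\equiv-q$ and $q'\equiv q^{-1}$ remain.
In both cases, $\hS(p,q')$ is the mirror image of $F$ by Lemmas \ref{lem:moves} and \ref{lem:mirror}.
Taking the mirror image inverts the meridians, so $\Delta_F(t)\doteq\Delta_F(t^{-1})$.
Thus there is an integer $N$ with $|a_k|=|a_{N-k}|$ for all $k$, and $2\sum_kk|a_k|=N\,a(F)$.
Proposition \ref{prop:tau} now gives $q^{-1}\equiv q\pmod p$.
Hence $q'\equiv-q^{-1}$ or $q'\equiv q$, which is (3).
\end{proof}

The flypes of Birman and Menasco therefore have no counterpart for 2-knots:

\begin{corollary}
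Two 2-dimensional 3-braids whose closures are equivalent 2-knots are conjugate.
\end{corollary}

\begin{proof}
Each is conjugate to some $S(p,q)$ by Lemma \ref{lem:reduce}, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}
The surface-link $\hS(p,q)$ is invertible if and only if it is equivalent to its mirror image, and this happens exactly when $q^2\equiv1\pmod p$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:mirror}, both properties mean that $\hS(p,q)$ and $\hS(p,-q)$ are equivalent.
By Theorem \ref{thm:main}, this means $2q\equiv0$ or $q^2\equiv1$.
The first congruence forces $p\in\{1,2\}$, and then the second holds too.
\end{proof}

Next, we compare 3-braid 2-knots with 2-bridge 1-knots $K(p,q)$.

\begin{corollary}\label{cor:bridge}
Two 3-braid 2-knots have isomorphic groups if and only if they are equivalent up to mirror image.
Moreover, when both families are taken up to mirror image, $K(p,q)\mapsto\hS(p,q)$ is a bijection from the non-trivial 2-bridge 1-knots to the 3-braid 2-knots.
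\end{corollary}

\begin{proof}
By Theorem \ref{thm:group} and Lemmas \ref{lem:moves} and \ref{lem:mirror}, both conditions in the first sentence are equivalent to $p=p'$ and $q'\equiv\pm q^{\pm1}\pmod p$.
This is also Schubert's condition \cite{Sch} for $K(p,q)$ and $K(p',q')$ to agree up to mirror image.
\end{proof}

When the Euler characteristic is less than two, the braid system has at least six entries.
Our proof does not cover this case.

\begin{question}
What is the classification of surface-links of braid index three with Euler characteristic at most zero?
\end{question}

The rest of the paper is arranged as follows.
Section \ref{sec:prelim} reviews 2-dimensional braids and the Burau representation.
Section \ref{sec:normal} establishes the normal forms.
Section \ref{sec:alex} treats the Alexander polynomial and $\tau(F)$.
Section \ref{sec:torsion} computes the dihedral torsion and proves Theorem \ref{thm:group}.
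The appendix lists the 3-braid 2-knots with $p\le15$.

\section{Closures of 2-dimensional braids and the Burau representation}\label{sec:prelim}

\subsection{Braid systems and closures}
We refer to \cite{Ka02} for the facts in this subsection.
Fix a set $X_n$ of $n$ interior points on a diameter of a disk $D_1$, and let $D_2$ be another disk.
A \textit{2-dimensional $n$-braid} is a surface $S\subset D_1\times D_2$ with boundary $X_n\times\partial D_2$ whose projection to $D_2$ is a simple branched covering of degree $n$.
It is oriented by this projection.
Capping off its boundary with $n$ parallel disks gives the \textit{closure} $\hS\subset\R^4$.

The monodromies around the branch points form a \textit{braid system} $(b_1,\dots,b_m)$.
Each $b_i\in B_n$ is conjugate to $\sigma_1^{\pm1}$, and $b_1\cdots b_m=1$.
Every such tuple occurs.
A \textit{slide} replaces two adjacent entries $(b,b')$ by $(bb'b^{-1},b)$, or is the inverse of this operation.
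Two 2-dimensional braids are \textit{conjugate} if their braid systems differ by slides and a simultaneous conjugation of all entries.
In that case their closures are equivalent.
The closure is also unchanged by \textit{stabilization}, which appends $(\sigma_n,\sigma_n^{-1})$ and raises the degree by one.

We regard $B_n$ as a group of automorphisms of the free group $F_n=\langle x_1,\dots,x_n\rangle$ under composition, where
\[
\sigma_i(x_i)=x_ix_{i+1}x_i^{-1},\qquad \sigma_i(x_{i+1})=x_i,\qquad \sigma_i(x_j)=x_j\quad(j\ne i,i+1).
\]
(The opposite convention for products would replace $q$ by $-q$ throughout.)
Every braid fixes $x_1\cdots x_n$.
We have $\chi(\hS)=2n-m$, and the components of $\hS$ correspond to the orbits of $\langle b_1,\dots,b_m\rangle$ on $X_n$.
Furthermore,
\begin{equation}\label{eq:vk}
\pi_1(\R^4\setminus\hS)=\langle x_1,\dots,x_n\mid b_i(x_j)=x_j\ \text{ for all } i,j\rangle ,
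\end{equation}
and the meridians are the conjugates of the $x_j$.

\begin{theorem}[\cite{Ka92,Ka02}]\label{thm:kamada}
Every 2-dimensional 3-braid has a braid system of the form $(b_1,b_1^{-1},\dots,b_k,b_k^{-1})$.
Its closure is a ribbon surface-link.
\end{theorem}

\subsection{The Burau representation}
Put $s=-t$.
We use the reduced Burau representation $M_s\colon B_3\to GL_2(\Z[s^{\pm1}])$ in the form
\[
M_s(\sigma_1)=\begin{pmatrix}s&1\\0&1\end{pmatrix},\qquad
M_s(\sigma_2)=\begin{pmatrix}1&0\\-s&s\end{pmatrix}.
\]
Let $P_\beta(s)$ be the lower left entry of $M_s(\beta)$, and put $\e=(1,0)^T$.
The specialization $M_1\colon B_3\to SL_2(\Z)$ is surjective.
The preimage of $\{\pm I\}$ is the center of $B_3$ (see \cite[Appendix A]{KT}).

For a left $F_3$-module $A$, a \textit{crossed homomorphism} is a map $f\colon F_3\to A$ with $f(gh)=f(g)+g\cdot f(h)$.
It is determined by its values on $x_1,x_2,x_3$, which can be chosen freely.
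We write $d(f)$ for the row vector $(f(x_1)-f(x_2),\,f(x_2)-f(x_3))$.

\begin{lemma}\label{lem:burau}
Let $A$ be a $\Z[t^{\pm1}]$-module on which every $x_j$ acts as $t$.
Then $d(f\circ\beta)=d(f)M_s(\beta)$ for every crossed homomorphism $f$ and every $\beta\in B_3$.
\end{lemma}

\begin{proof}
The map $f\circ\beta$ is again a crossed homomorphism, so it is enough to treat $\sigma_1$ and $\sigma_2$.
Write $d(f)=(d_1,d_2)$.
From $f(x_ix_{i+1}x_i^{-1})=(1-t)f(x_i)+tf(x_{i+1})$, we get $d(f\circ\sigma_1)=(sd_1,\,d_1+d_2)$ and $d(f\circ\sigma_2)=(d_1-sd_2,\,sd_2)$.
\end{proof}

\section{Normal forms of 3-braid 2-knots}\label{sec:normal}

From now on, $\beta$ denotes a 3-braid, and we write
\begin{equation}\label{eq:beta}
M_1(\beta)=\begin{pmatrix}q&*\\p&r\end{pmatrix},\qquad y_j=\beta(x_j)\quad(j=1,2,3).
\end{equation}
Thus $qr\equiv1\pmod p$.
If $M_1(\beta')\e=\pm M_1(\beta)\e$, then $\beta'$ is the product of $\beta\sigma_1^k$ and a central element for some $k$.
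Hence $\beta\sigma_1\beta^{-1}$ depends only on $\pm(q,p)$, and $S(p,q)$ is well defined.

We will use two consequences of slides.
An adjacent pair $(b,b^{-1})$ can be replaced by $(b^{-1},b)$.
Also, any entry can be moved past such a pair without changing any of the three elements.

\begin{lemma}\label{lem:reduce}
A 2-dimensional 3-braid whose closure has Euler characteristic two is conjugate to some $S(p,q)$.
\end{lemma}

\begin{proof}
There are four branch points, so Theorem \ref{thm:kamada} gives a braid system $(b_1,b_1^{-1},b_2,b_2^{-1})$.
After slides, $b_1$ and $b_2$ are both conjugate to $\sigma_1$.
After a simultaneous conjugation, $b_1=\sigma_1$.
\end{proof}

\begin{lemma}\label{lem:moves}
If $q'\equiv q$ or $qq'\equiv-1\pmod p$, then $S(p,q)$ and $S(p,q')$ are conjugate.
\end{lemma}

\begin{proof}
Conjugation by $\sigma_1$ replaces $\beta$ by $\sigma_1\beta$, and so replaces $q$ by $q+p$.
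Exchanging the two pairs and then conjugating by $\beta^{-1}$ replaces $\beta$ by $\beta^{-1}$.
Since $M_1(\beta^{-1})\e=-(-r,p)^T$, this replaces $q$ by $-r$.
\end{proof}

\begin{lemma}\label{lem:mirror}
Both the mirror image and the orientation reversal of $\hS(p,q)$ are equivalent to $\hS(p,-q)$.
\end{lemma}

\begin{proof}
Reflect $D_1$ in the diameter containing $X_3$.
This takes $\hS(p,q)$ to its mirror image, and changes the braid system by the automorphism $\sigma_i\mapsto\sigma_i^{-1}$.
That automorphism conjugates $M_1(\beta)$ by $\operatorname{diag}(1,-1)$, so the new braid system is that of $S(p,-q)$ up to slides.

A ribbon surface-link can be made symmetric under a reflection of $\R^4$ that reverses the orientation of the surface.
Its mirror image is therefore equivalent to its orientation reversal.
\end{proof}

The automorphism $\beta\sigma_1\beta^{-1}$ acts on the basis $y_1,y_2,y_3$ as $\sigma_1$ acts on $x_1,x_2,x_3$.
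Thus \eqref{eq:vk} becomes
\begin{equation}\label{eq:pres}
G(p,q)=\langle x_1,x_2,x_3\mid x_1x_2^{-1},\ y_1y_2^{-1}\rangle .
\end{equation}
Define the permutation $\pi$ by requiring that $y_j$ be conjugate to $x_{\pi(j)}$ in $F_3$.
By $\Delta_F(t)$ we mean the order of the first homology of the infinite cyclic cover determined by sending every meridian to $t$.

\begin{lemma}\label{lem:alex}
For $F=\hS(p,q)$, we have $\Delta_F(t)\doteq P_\beta(-t)$, and hence $|\Delta_F(-1)|=p$.
Moreover, $\{\pi(1),\pi(2)\}=\{1,2\}$ if and only if $p$ is even.
\end{lemma}

\begin{proof}
Let $A$ be the free $\Z[t^{\pm1}]$-module on $f_1,f_2,f_3$, and let $f$ be the crossed homomorphism with $f(x_j)=f_j$.
By Fox calculus, the first homology of the cover is the free module on $d_1=f_1-f_2$ and $d_2=f_2-f_3$, modulo the values of $f$ on the relators.
These values are $d_1$ and, by Lemma \ref{lem:burau},
\[
f(y_1)-f(y_2)=M_s(\beta)_{11}\,d_1+P_\beta(s)\,d_2 .
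\]
The module is therefore cyclic of order $P_\beta(-t)$.

At $t=1$, the left side of this equation is $f_{\pi(1)}-f_{\pi(2)}$.
So $P_\beta(-1)$ is $0$ if $\{\pi(1),\pi(2)\}=\{1,2\}$, and is $\pm1$ otherwise.
Finally, $P_\beta(-1)\equiv P_\beta(1)=p\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
The first statement follows from stabilization and Lemma \ref{lem:reduce}.
The monodromies permute the sheets by the transpositions $(1\ 2)$ and $(\pi(1)\ \pi(2))$.
If $p$ is odd, these are distinct, so the closure is connected and is a sphere.
If $p$ is even, the third sheet closes up to a sphere, and the other two form a torus.

The braid system of $S(1,0)$ is $(\sigma_1,\sigma_1^{-1},\sigma_2,\sigma_2^{-1})$, which comes from the trivial 2-dimensional 1-braid by two stabilizations.
So $\hS(1,q)$ is trivial by Lemma \ref{lem:moves}.
If $p\neq1$, then $\hS(p,q)$ is not a trivial 2-knot by Lemma \ref{lem:alex}.
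Since the trivial 2-knot is the only surface-link of Euler characteristic two and braid index at most two, the last statement follows.
\end{proof}

\section{Alexander polynomials of 3-braid 2-knots and the invariant $\tau(F)$}\label{sec:alex}

Up to a unit, $P_\beta(s)$ is the denominator of the deformed rational number that Morier-Genoud and Ovsienko \cite{MO} attach to $q/p$.
The relation between these numbers and the Burau representation is explained in \cite{BBL,MOV}.
We do not need this interpretation, but we indicate below which facts are already known from it.

\subsection{The invariant $\tau(F)$}

\begin{proof}[Proof of Proposition \ref{prop:tau}]
By Lemma \ref{lem:moves}, we may take $0<q\le p$.
By the Euclidean algorithm, we may then take $\beta$ to be a positive word in $\sigma_1$ and $\sigma_2^{-1}$ whose leftmost letter is $\sigma_2^{-1}$.
All entries of $M_s(\sigma_1)$ and $M_s(\sigma_2^{-1})$ have non-negative coefficients, and hence so does $P_\beta(s)$.
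By Lemma \ref{lem:alex},
\[
a(F)=P_\beta(1)=p,\qquad \tau(F)\equiv P_\beta'(1)\pmod p .
\]
As $s\to\infty$, we have
\[
s^{-1}M_s(\sigma_1)\to\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
M_s(\sigma_2^{-1})=\begin{pmatrix}1&0\\1&s^{-1}\end{pmatrix}\to\begin{pmatrix}1&0\\1&0\end{pmatrix}.
\]
Therefore $s^{-k}P_\beta(s)\to1$, where $k$ is the number of letters $\sigma_1$ in $\beta$.
This gives the leading coefficient.

Let $\operatorname{ex}(\gamma)$ be the exponent sum of $\gamma\in B_3$, and put $Y=\frac14\left(\begin{smallmatrix}-1&2\\-2&1\end{smallmatrix}\right)$.
We claim that
\[
\frac{d}{ds}M_s(\gamma)\Big|_{s=1}=\frac{\operatorname{ex}(\gamma)}2M_1(\gamma)+YM_1(\gamma)-M_1(\gamma)Y .
\]
Each side is a function $E$ satisfying $E(\gamma\gamma')=E(\gamma)M_1(\gamma')+M_1(\gamma)E(\gamma')$.
Each side equals $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ at $\sigma_1$ and $\left(\begin{smallmatrix}0&0\\-1&1\end{smallmatrix}\right)$ at $\sigma_2$.
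This proves the claim.
Its lower left entry for $\gamma=\beta$ reads
\[
2P_\beta'(1)=(\operatorname{ex}(\beta)+1)\,p+r-q .
\]
Thus $2\tau(F)\equiv q^{-1}-q\pmod p$.
\end{proof}

\begin{remark}
The positivity and the leading coefficient of $P_\beta$ are in \cite{MO}, and a related derivative formula is in \cite{La}.
Kogiso, Miyamoto, Ren, Wakui and Yanagawa \cite{KMRWY} proved that these denominators are unchanged under $q\mapsto-q^{-1}$, and that they are palindromic exactly when $q^2\equiv1\pmod p$.
The latter result could replace $\tau(F)$ in the proof of Theorem \ref{thm:main}.
\end{remark}

\subsection{3-braid 2-knots with the same Alexander polynomial}
We adapt Kanenobu's construction \cite{Kan} of 2-bridge 1-knots with equal polynomials.
The proof below uses Theorem \ref{thm:main}, and nothing else depends on it.

\begin{proof}[Proof of Proposition \ref{prop:many}]
Put $\ell=(s-1,\,1)$ and $[k]=(s^k-1)/(s-1)$, so that $M_s(\sigma_1^k)=I+[k]\,\e\ell$.
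Define $J_\beta=\ell M_s(\beta)\e$ and $z_\beta=J_\beta J_{\beta^{-1}}$.
For $\gamma=\beta\sigma_1^k\beta^{-1}\sigma_1^l\beta$, multiplication gives
\begin{equation}\label{eq:gamma}
M_s(\gamma)\e=\bigl(s^k+[k][l]z_\beta\bigr)M_s(\beta)\e+[l]J_\beta\,\e .
\end{equation}
Put $g_{k,l}=s^k+s^l-1+[k][l]z_\beta$.
Then $J_\gamma=g_{k,l}J_\beta$.
The braid $\gamma^{-1}$ has the same form as $\gamma$, with $(\beta,k,l)$ replaced by $(\beta^{-1},-l,-k)$.
Hence
\[
P_\gamma=\bigl(s^k+[k][l]z_\beta\bigr)P_\beta,\qquad z_\gamma=g_{k,l}\,g_{-l,-k}\,z_\beta .
\]
Since $[-k]=-s^{-k}[k]$, replacing $(k,l)$ by $(-l,-k)$ multiplies $P_\gamma$ by $s^{-k-l}$ and leaves $z_\gamma$ unchanged.

Start with $\beta=\sigma_2^{-1}$, and apply this construction $n$ times, choosing $(k,l)=(-2,1)$ or $(-1,2)$ at each step.
By induction, the resulting $2^n$ braids have the same $z$, and have the same $P$ up to a unit.
At $s=1$, we have $J_\beta=p$ and $z_\beta=-p^2$.
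So by \eqref{eq:gamma}, one step replaces $p$ by $p(1+2p^2)$ and $q/p$ by $q/p+l/(1+2p^2)$.
The final fractions are therefore
\[
1+\frac{l_1}{N_1}+\dots+\frac{l_n}{N_n}\qquad(l_i\in\{1,2\}),
\]
where the $N_i\ge3$ are pairwise coprime odd integers and the denominator is $N_1\cdots N_n$.
These fractions are distinct modulo $1$.
By Theorem \ref{thm:main}, they give at least $2^{n-1}$ inequivalent 2-knots.
\end{proof}

For $n=2$, we obtain $\hS(57,22)$ and $\hS(57,25)$.
The corresponding coincidence of denominators, up to mirror image, is among those listed in \cite{KMRWY}.

\section{Dihedral torsion of 3-braid 2-knots}\label{sec:torsion}

Throughout this section, $p\ge3$, and $\beta$, $r$ and $y_j$ are as in \eqref{eq:beta}.

\subsection{The torsion as an invariant of the group}
Regard $V=\C$ as a Euclidean plane.

\begin{definition}
A homomorphism $\rho\colon G(p,q)\to O(V)$ is \textit{dihedral} if it sends every meridian to a reflection and its image has order $2p$.
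\end{definition}

Let $X$ be the 2-complex of the presentation \eqref{eq:pres}.
Its cochain complex with coefficients twisted by $\rho$ is
\[
0\longrightarrow V\xrightarrow{\ \partial^0\ }V^3\xrightarrow{\ \partial^1\ }V^2\longrightarrow0 .
\]
Here we identify $V^3$ with the space of crossed homomorphisms $f\colon F_3\to V$ by evaluating at $x_1,x_2,x_3$.
Since $\rho(x_1)=\rho(x_2)$ and $\rho(y_1)=\rho(y_2)$, the maps are
\[
(\partial^0v)(g)=\rho(g)v-v,\qquad \partial^1f=\bigl(f(x_1)-f(x_2),\ f(y_1)-f(y_2)\bigr).
\]
The map $\partial^0$ is injective.
Choose a real linear map $\kappa\colon V^3\to\R^2$ such that $\kappa\partial^0$ is invertible, and put
\begin{equation}\label{eq:T}
T(\rho)=\frac{|\det(\partial^1,\kappa)|}{|\det(\kappa\partial^0)|},
\end{equation}
where the determinants are taken in orthonormal bases.
If the complex is acyclic, then $T(\rho)$ is the absolute value of its Reidemeister torsion (or of its inverse, depending on convention).
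Otherwise $T(\rho)=0$.
Because $\rho$ is orthogonal, $T(\rho)$ is invariant under simple homotopy equivalences of $X$; see \cite{Mi}.
It is also invariant under conjugation of $\rho$ in $O(V)$.

The next lemma rests on two classical theorems.
\begin{itemize}
\item If a non-trivial relator is not a proper power, then the one-relator group is torsion-free and its presentation complex is aspherical \cite{Ly,DV}.
\item The Whitehead group of a torsion-free one-relator group vanishes \cite{Wal}.
\end{itemize}
Friedl and L\"uck \cite{FL} used them in the same way for $L^2$-torsion.

\begin{lemma}\label{lem:inv}
Let $\phi\colon G(p,q)\to G(p,q')$ be an isomorphism.
If $\rho'$ and $\rho'\circ\phi$ are dihedral, then $T(\rho'\circ\phi)=T(\rho')$.
\end{lemma}

\begin{proof}
Eliminating $x_2$ shows that $X$ is homotopy equivalent to the complex of a presentation $\langle x_1,x_3\mid w\rangle$, where $w$ has exponent sum zero.
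The image of the Fox derivative $\partial w/\partial x_3$ under $x_j\mapsto t$ is the Alexander polynomial.
By Proposition \ref{prop:tau}, its leading coefficient is $\pm1$, so $w\ne1$.
If $w=v^k$ with $k\ge2$, then $v$ has exponent sum zero and this polynomial is divisible by $k$, which is impossible.

Thus $X$ is aspherical and the Whitehead group of $G(p,q)$ vanishes.
The same holds for $G(p,q')$.
Hence $\phi$ is induced by a homotopy equivalence between the two complexes, and this equivalence is simple.
\end{proof}

\subsection{Computation of the torsion}
For $\theta\in\R$, let $R_\theta(v)=e^{2i\theta}\bar v$ be the reflection in the line $e^{i\theta}\R$.
After conjugation, a dihedral representation satisfies
\begin{equation}\label{eq:rho}
\rho(x_1)=\rho(x_2)=R_\alpha,\qquad\rho(x_3)=R_0,
\end{equation}
where $e^{2i\alpha}$ has order $p$.
As $\alpha$ matters only modulo $\pi$, we may write
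\begin{equation}\label{eq:alpha}
\alpha=\begin{cases}2\pi a/p&(p\text{ odd}),\\ \pi a/p&(p\text{ even}),\end{cases}\qquad\gcd(a,p)=1 .
\end{equation}

\begin{theorem}\label{thm:torsion}
For every $\alpha$ as in \eqref{eq:alpha}, the formula \eqref{eq:rho} defines a dihedral representation of $G(p,q)$.
Its torsion is
\[
T(\rho)=\frac{|\cos\alpha-\cos r\alpha|}{2\,|\sin\alpha\,\sin r\alpha|}\quad(p\text{ odd}),\qquad
T(\rho)=\frac1{|\sin\alpha\,\sin r\alpha|}\quad(p\text{ even}).
\]
\end{theorem}

\begin{proof}
A crossed homomorphism $f$ defines an action $v\mapsto\rho(g)v+f(g)$ in which the meridians are glide reflections.
The translation length of a glide reflection is a conjugacy invariant.
We use this to compare the bases $(x_j)$ and $(y_j)$ without writing out the words $y_j$.

\smallskip
\textit{Step 1: the axes.}
Let $\rho$ be the representation of $F_3$ given by \eqref{eq:rho}.
Call an element of $F_3$ \textit{odd} or \textit{even} according to its exponent sum.
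Let every $x_j$ act on $\R$ as $-1$, and let $\theta\colon F_3\to\R$ be the crossed homomorphism with $\theta(x_1)=\theta(x_2)=\alpha$ and $\theta(x_3)=0$.
Then $\rho(g)=R_{\theta(g)}$ for odd $g$, and $\rho(g)$ is the rotation by $2\theta(g)$ for even $g$.

For odd $g$, put $\omega(g)=e^{i\theta(g)}$.
We have $\theta(hgh^{-1})=2\theta(h)\pm\theta(g)$, with the sign $+$ exactly when $h$ is even.
Hence
\begin{equation}\label{eq:omega}
\omega(hgh^{-1})=\rho(h)\,\omega(g).
\end{equation}
Lemma \ref{lem:burau} at $s=1$ gives
\[
\bigl(\theta(y_1)-\theta(y_2),\ \theta(y_2)-\theta(y_3)\bigr)=(0,\alpha)M_1(\beta)=(p\alpha,\,r\alpha).
\]
Put $\delta=x_1x_2x_3=y_1y_2y_3$.
Then $\theta(y_1)-\theta(y_2)+\theta(y_3)=\theta(\delta)=0$.
It follows that $\theta(y_1)=r\alpha$, $\theta(y_2)=(r-p)\alpha$ and $\theta(y_3)=-p\alpha$.
Put $\varepsilon=e^{ip\alpha}$, which is $1$ for odd $p$ and $-1$ for even $p$.
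Then
\[
\omega(y_1)=e^{ir\alpha},\qquad\omega(y_2)=\varepsilon e^{ir\alpha},\qquad\omega(y_3)=\varepsilon .
\]
In particular $\rho(y_1)=\rho(y_2)$, so $\rho$ descends to a dihedral representation of $G(p,q)$.

\smallskip
\textit{Step 2: the translation lengths.}
For odd $g$, define real linear forms $m(g)$ and $n(g)$ in the variable $f\in V^3$ by
\[
f(g)=\omega(g)\bigl(m(g)+i\,n(g)\bigr).
\]
Then $f(g^2)=2m(g)\omega(g)$.
Since $\rho(g^2)=1$, we have $f(hg^2h^{-1})=\rho(h)f(g^2)$.
With \eqref{eq:omega}, this shows that $m(hgh^{-1})=m(g)$.

Write $m_j,n_j$ for the forms of $x_j$, and $m'_j,n'_j$ for those of $y_j$.
The six forms $m_j,n_j$ are orthonormal coordinates on $V^3$, and
\begin{equation}\label{eq:perm}
m'_j=m_{\pi(j)}\qquad(j=1,2,3).
\end{equation}
In suitable orthonormal coordinates on $V^2$, the components of $\partial^1$ are
\[
u_1=m_1-m_2,\qquad u_2=n_1-n_2,\qquad u_3=m'_1-\varepsilon m'_2,\qquad u_4=n'_1-\varepsilon n'_2 .
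\]
Since $\rho(x_1x_2)=\rho(y_1y_2)=1$, we have
\[
f(x_1)+R_\alpha f(x_2)+f(x_3)=f(\delta)=f(y_1)+R_{r\alpha}f(y_2)+f(y_3).
\]
Taking real parts, we obtain
\begin{equation}\label{eq:key}
(m_1+m_2)\cos\alpha-u_2\sin\alpha+m_3=(m'_1+\varepsilon m'_2)\cos r\alpha-u_4\sin r\alpha+\varepsilon m'_3 .
\end{equation}
Note that $\sin\alpha$ and $\sin r\alpha$ are non-zero, because $a$ and $r$ are prime to $p$.

\smallskip
\textit{Step 3: the determinants.}
Take $\kappa=(n_2,n_3)$.
On $\partial^0v$, the form $n_j$ has the value $-2\operatorname{Im}\bigl(\overline{\omega(x_j)}\,v\bigr)$.
Hence $|\det(\kappa\partial^0)|=4|\sin\alpha|$.
It remains to find the determinant of the forms $u_1,u_2,u_3,u_4,n_2,n_3$.
For this purpose, we may reduce $u_4$ modulo the real span $W$ of $u_1,u_2,u_3$.

Suppose that $p$ is odd.
By Lemma \ref{lem:alex} and \eqref{eq:perm}, we have $u_3=\pm(m_j-m_3)$ with $j\in\{1,2\}$.
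Thus all $m_j$ and $m'_j$ are congruent to $m_3$ modulo $W$, and \eqref{eq:key} becomes
\[
u_4\sin r\alpha\equiv2(\cos r\alpha-\cos\alpha)\,m_3\pmod W .
\]
The forms $u_1,u_2,u_3,m_3,n_2,n_3$ have determinant $\pm1$.
So $|\det(\partial^1,\kappa)|=2|\cos\alpha-\cos r\alpha|/|\sin r\alpha|$.

Suppose that $p$ is even.
By Lemma \ref{lem:alex} and \eqref{eq:perm}, we have $\{m'_1,m'_2\}=\{m_1,m_2\}$ and $m'_3=m_3$.
Thus $u_3=m_1+m_2$, both $m_1$ and $m_2$ lie in $W$, and \eqref{eq:key} becomes
\[
u_4\sin r\alpha\equiv-2m_3\pmod W .
\]
The forms $u_1,u_2,u_3,m_3,n_2,n_3$ now have determinant $\pm2$.
So $|\det(\partial^1,\kappa)|=4/|\sin r\alpha|$.

In both cases, \eqref{eq:T} gives the stated formula.
\end{proof}

\subsection{Recovering $q$ from the torsion}
We show that a single value of the torsion determines $q$ up to sign and inversion.
Put $\zeta=e^{2\pi i/p}$.
In the next two lemmas, $a,b,a',b'$ are integers prime to $p$.

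\begin{lemma}\label{lem:odd}
Let $p\ge3$ be odd, and put
\[
\Theta(a,b)=\frac{|\cos(2\pi a/p)-\cos(2\pi b/p)|}{2\,|\sin(2\pi a/p)\sin(2\pi b/p)|}.
\]
If $\Theta(a,b)=\Theta(a',b')$, then $b'/a'\equiv\pm(b/a)^{\pm1}\pmod p$.
\end{lemma}

\begin{proof}
Put $v(a)=(\zeta^a-1)/(\zeta^a+1)=i\tan(\pi a/p)\in\Q(\zeta)$.
We have $v(a)^2=v(a')^2$ if and only if $a\equiv\pm a'$.
The numbers $\lambda=v(b)/v(a)$ and $\lambda'=v(b')/v(a')$ are real and non-zero.
The half-angle formulas give $4\Theta(a,b)=|\lambda-\lambda^{-1}|$.
Hence $\lambda'=\pm\lambda^{\pm1}$.
Exchanging $a'$ with $b'$ and changing the sign of $b'$ if necessary, we may assume that $\lambda'=\lambda$.

If $\lambda^2=1$, then $b\equiv\pm a$ and $b'\equiv\pm a'$, and we are done.
Otherwise, apply the automorphism $\zeta\mapsto\zeta^2$ of $\Q(\zeta)$ to the equation $\lambda=\lambda'$.
It sends $v(a)$ to $v(2a)=2v(a)/(1+v(a)^2)$, so we obtain
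\[
\lambda\,\frac{1+v(a)^2}{1+\lambda^2v(a)^2}=\lambda\,\frac{1+v(a')^2}{1+\lambda^2v(a')^2}.
\]
This simplifies to $(1-\lambda^2)(v(a)^2-v(a')^2)=0$.
Therefore $v(a)^2=v(a')^2$, and then also $v(b)^2=v(b')^2$.
Thus $a'\equiv\pm a$ and $b'\equiv\pm b$.
\end{proof}

The next lemma concerns an equation studied in general by Myerson \cite{My}.
We give a direct proof, using the following case of a theorem of Lam and Leung \cite[Theorem 4.8]{LL}.
Let $\mu_l$ denote the set of $l$-th roots of unity.
\textit{If $N$ is odd, then a minimal vanishing sum of $N$-th roots of unity with fewer than $14$ terms is the sum over $u\mu_l$, for some prime $l\mid N$ and some $u\in\mu_N$.}

\begin{lemma}\label{lem:even}
Let $p\ge4$ be even.
If $|\sin(\pi a/p)\sin(\pi b/p)|=|\sin(\pi a'/p)\sin(\pi b'/p)|$, then $b'/a'\equiv\pm(b/a)^{\pm1}\pmod p$.
\end{lemma}

\begin{proof}
Put $c(a)=\zeta^a+\zeta^{-a}$.
The hypothesis says that
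\begin{equation}\label{eq:c}
(2-c(a))(2-c(b))=(2-c(a'))(2-c(b')).
\end{equation}
It suffices to show that $c(a)c(b)=c(a')c(b')$.
Indeed, \eqref{eq:c} then gives $c(a)+c(b)=c(a')+c(b')$, so the unordered pairs $\{c(a),c(b)\}$ and $\{c(a'),c(b')\}$ coincide.
Note that $a,b,a',b'$ are odd.

If $4\mid p$, then $\zeta\mapsto-\zeta$ defines an automorphism of $\Q(\zeta)$, which changes the signs of all four values of $c$.
Adding \eqref{eq:c} to its image proves the claim.

Let $p=2N$ with $N$ odd.
Write $-\zeta=\eta^2$, where $\eta$ is a primitive $N$-th root of unity, and put $h(a)=\eta^a+\eta^{-a}$.
Then $2-c(a)=h(a)^2$, so $h(a)h(b)=\pm h(a')h(b')$.
The automorphism $\eta\mapsto\eta^2$ sends $h(a)$ to $-c(a)$.
This proves the claim when the sign is $+$.

Suppose that the sign is $-$.
Then the multiset $U$ of the eight roots $\eta^{\pm a\pm b}$ and $\eta^{\pm a'\pm b'}$ has sum zero.
The only way to write $8$ as a sum of odd primes is $3+5$.
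By the theorem of Lam and Leung, $15\mid N$ and $U=u\mu_3\sqcup u'\mu_5$ with $u,u'\in\mu_N$.
Since $U$ is closed under complex conjugation, the sums $\sum_{z\in U}z^3=3u^3$ and $\sum_{z\in U}z^5=5u'^5$ are real.
As $N$ is odd, this gives $u^3=u'^5=1$, so $U=\mu_3\sqcup\mu_5$.

Now $1\in U$.
After exchanging $(a,b)$ with $(a',b')$ if necessary, we have $b\equiv\pm a\pmod N$.
Then $U$ contains $\eta^{2a}$, which has order $N\ge15$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
In this proof we allow any $p\ge0$.
Let $\phi\colon G(p,q)\to G(p',q')$ be the given isomorphism.
The abelianization of $G(p,q)$ is $\Z$ for odd $p$ and $\Z^2$ for even $p$, so $p$ and $p'$ have the same parity.
In either case, $\phi$ preserves the homomorphism sending every meridian to $t$, up to $t\mapsto t^{-1}$.
Hence $p=p'$ by Lemma \ref{lem:alex}.
If $p\le2$, nothing more is needed, so let $p\ge3$.

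By Theorem \ref{thm:torsion}, there is a dihedral representation $\rho'$ of $G(p,q')$.
We check that $\rho=\rho'\circ\phi$ is dihedral.
For even $p$, this follows from the hypothesis on meridians.
For odd $p$, the generators $x_j$ are conjugate to each other in $G(p,q)$, and the image of $\rho$ contains a reflection.
So every $\rho(x_j)$ is a reflection.

By Lemma \ref{lem:inv}, we have $T(\rho)=T(\rho')$.
Let $a$ and $a'$ be the parameters of $\rho$ and $\rho'$ in \eqref{eq:alpha}, and let $r'$ be an inverse of $q'$ modulo $p$.
By Theorem \ref{thm:torsion}, Lemma \ref{lem:odd} or Lemma \ref{lem:even} applies with $b=ra$ and $b'=r'a'$.
Thus $r'\equiv\pm r^{\pm1}$, that is, $q'\equiv\pm q^{\pm1}\pmod p$.
\end{proof}

\appendix
\section{A table of 3-braid 2-knots with $p\le15$}

Each row of Table \ref{tab} is one 3-braid 2-knot, and its mirror image is not listed separately.
The columns are as follows.
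\begin{itemize}
\item The column $q$ gives all residues modulo $p$ that represent the 2-knot.
\item The column Mirror gives the residues that represent its mirror image.
\item The column $P$ gives the coefficients of $\Delta(-s)$ in increasing degree, up to a unit.
\item The column $\tau$ gives $\tau(F)$ modulo $p$.
\end{itemize}

By the degree formula in \cite{MO}, the span of the Alexander polynomial of $\hS(p,q)$ is one less than the crossing number of $K(p,q)$.
By Corollary \ref{cor:bridge}, the numbers of 3-braid 2-knots of spans $2,\dots,9$, up to mirror image, are thus $1,1,2,3,7,12,24,45$.
This agrees with the table in \cite{Ka98}.

\begin{table}[h]
\centering
\begin{tabular}{rcclr}\hline
$p$&$q$&Mirror&$P$&$\tau$\\ \hline
$3,5,\dots,15$&$1,\ p-1$&itself&$(1,1,\dots,1)$, $p$ terms&0\\
5&2&3&$(1,1,2,1)$&3\\
7&2, 3&4, 5&$(1,1,2,2,1)$&1\\
9&2, 4&5, 7&$(1,1,2,2,2,1)$&6\\
11&2, 5&6, 9&$(1,1,2,2,2,2,1)$&2\\
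11&3, 7&4, 8&$(1,2,2,3,2,1)$&6\\
13&2, 6&7, 11&$(1,1,2,2,2,2,2,1)$&9\\
13&3, 4&9, 10&$(1,1,2,3,3,2,1)$&3\\
13&5&8&$(1,2,3,3,3,1)$&8\\
15&2, 7&8, 13&$(1,1,2,2,2,2,2,2,1)$&3\\
15&4, 11&itself&$(1,2,3,3,3,2,1)$&0\\ \hline
\end{tabular}
\caption{The 3-braid 2-knots $\hS(p,q)$ with $p\le15$.}\label{tab}
\end{table}

\end{document}
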